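\documentclass{amsart}

\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{A short proof that two cops win on $2K_2$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Turcotte's theorem that connected $2K_2$-free graphs have cop number at most 2. The structural case analysis of the original proof is replaced by a descent on triangles and claws.
\end{abstract}

\section{Introduction}

In the game of cops and robbers \cite{AF,NW,Q}, a team of cops pursues a robber on a finite connected graph $G$. The cops select their initial vertices, the robber selects its own, and the two sides then play in turn, cops first. On a turn, each member of the side either stays in place or crosses an edge. The cops win if one of them ever shares a vertex with the robber. The least number of cops that can force a win is the \emph{cop number} $c(G)$.

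A graph is \emph{$H$-free} if none of its induced subgraphs is isomorphic to $H$. We write $P_t$ and $C_t$ for the path and the cycle with $t$ vertices, and $2K_2$ for the disjoint union of two edges. A \emph{claw} is an induced copy of $K_{1,3}$.

Joret, Kami\'nski and Theis determined when forbidding one induced subgraph keeps the cop number bounded.

\begin{theorem}\cite{JKT}
Connected $H$-free graphs have bounded cop number exactly when $H$ is a disjoint union of paths. For $H=P_t$ with $t\geq 3$, the cop number is at most $t-2$.
\end{theorem}

Sivaraman \cite{S} conjectured that $t-3$ cops suffice when $t\geq 5$; see \cite{C} for the current state of this problem. Every $2K_2$-free graph is $P_5$-free, and Sivaraman and Testa \cite{ST} singled out this subclass. After partial results in \cite{L,ST}, Turcotte settled it.

\begin{theorem}\cite{T}\label{main}
Every connected $2K_2$-free graph $G$ satisfies $c(G)\leq 2$.
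\end{theorem}

Further subclasses were treated in \cite{GMP}, and Chudnovsky, Norin, Seymour and Turcotte \cite{CNST} then extended the bound to all connected $P_5$-free graphs.

The proofs in \cite{T} and \cite{CNST} are the only two proofs of Theorem \ref{main} that we know. Both first find a \emph{trap}, a vertex on which two well-placed cops leave the robber no escape, and then show that the cops can exploit it. In \cite{T}, the trap is found by cases on the graph $G-N[u]$. The two main cases, where this graph is an edge or a 5-cycle, require working out how the other vertices attach to it. In \cite{CNST}, the search relies on the Hoffman--Singleton theorem and on eigenvalue conditions for strongly regular graphs.

Our contribution is a direct way of finding the trap (Proposition \ref{trap}). In the absence of traps, a claw produces a triangle among the non-neighbours of its centre, and a dominating triangle produces a claw. Thus a smallest graph containing either configuration but no trap of the required kind cannot exist. No attachments are enumerated, and 5-cycles play no role.

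The overall plan is Turcotte's, as is the observation that traps lift from $G-N[u]$ to $G$. Section \ref{strategy} is a condensed form of his strategy \cite[Section 4]{T}, in which a single lemma covers all the cops' manoeuvres towards a trap. Everything we use is proved below.

\section{Traps}

All graphs are finite and simple, and we identify a set of vertices with the subgraph it induces. Let $N(v)$ and $N[v]$ be the open and closed neighbourhoods of a vertex $v$. As in \cite{CNST}, put $M(v)=V(G)\setminus N[v]$. For an edge $ab$, put $I(ab)=M(a)\cap M(b)$. The following terminology comes from \cite{T,W}.

\begin{definition}
Vertices $a,b$ \emph{trap} a vertex $r\notin\{a,b\}$ if $N[r]\subseteq N[a]\cup N[b]$. If $ab$ is an edge, we call $r$ a \emph{connected trap}.
\end{definition}

We need four standard facts. The last is essentially due to Chung, Gy\'arf\'as, Tuza and Trotter \cite{CGTT}.

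\begin{lemma}\label{basic}
The following hold in every $2K_2$-free graph.
\begin{enumerate}[label=(\alph*)]
\item For each edge $ab$, the set $I(ab)$ is stable.
\item If $yz$ is an edge of $M(v)$, then each neighbour of $v$ is adjacent to $y$ or $z$.
\item For any edges $e,f$, there is an edge $st$ with $s\in e$ and $t\in f$.
\item If $X,Y$ are stable sets, $Y\neq\emptyset$, and each vertex of $Y$ has a neighbour in $X$, then some vertex of $X$ is adjacent to all of $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a)--(c) restate the definition; in (c), take $e$ itself if $e$ meets $f$. For (d), choose $x\in X$ with the most neighbours in $Y$. Suppose $y\in Y$ is not adjacent to $x$, and let $x'\in X$ be a neighbour of $y$. By the choice of $x$, some $y'\in Y$ is adjacent to $x$ but not to $x'$. Then $xy'$ and $x'y$ induce a $2K_2$.
\end{proof}

\section{Finding a connected trap}

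\begin{proposition}\label{trap}
Every $2K_2$-free graph containing a triangle or a claw has a connected trap.
\end{proposition}

\begin{proof}
Let $G$ be a counterexample with the fewest vertices. Having no connected trap means that
\begin{equation}\label{star}
\text{for each edge $ab$, every vertex outside $\{a,b\}\cup I(ab)$ has a neighbour in $I(ab)$.}
\end{equation}

\emph{No set $M(v)$ contains a triangle.} Otherwise, by minimality, the ends of some edge $ab$ trap a vertex $r$ in the graph $M(v)$. The remaining neighbours of $r$ lie in $N(v)$, so they are adjacent to $a$ or $b$ by Lemma \ref{basic}(b). Hence $a,b$ trap $r$ in $G$, a contradiction.

\emph{There is no claw.} Suppose $v$ has pairwise non-adjacent neighbours $x_1,x_2,x_3$. For each $i$, by \eqref{star} and Lemma \ref{basic}(a),(d), some $w_i\in I(vx_i)$ is adjacent to both vertices $x_j$ with $j\neq i$. If $i\neq j$, the edges $w_ix_j$ and $w_jx_i$ are disjoint, and the only edge that can join them is $w_iw_j$. So $w_1w_2w_3$ is a triangle in $M(v)$, a contradiction.

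Therefore $G$ has a triangle $abr$. Each $s\in I(ab)$ is adjacent to $r$, since $M(s)$ contains no triangle. Thus $I(ab)\cup\{a\}$ is a stable set of neighbours of $r$, and $|I(ab)|\leq 1$ because there is no claw. By \eqref{star}, $I(ab)$ consists of one vertex $s$, which is adjacent to every vertex outside $\{a,b,s\}$. But then the ends of the edge $rs$ dominate $G$, so they trap $a$, a contradiction.
\end{proof}

\section{The cops' strategy}\label{strategy}

Suppose that Theorem \ref{main} is false. Throughout this section, $G$ is a counterexample with the fewest vertices. The first lemma is the usual retraction argument \cite{BI,NW}.

\begin{lemma}\label{isolated}
For every vertex $u$, the graph $M(u)$ is non-empty and has no isolated vertex.
\end{lemma}

\begin{proof}
If $M(u)$ is empty, one cop on $u$ wins. Suppose $v$ is isolated in $M(u)$, so that $N(v)\subseteq N(u)$. Replacing $v$ by $u$ turns each walk in $G$ into a walk in $G-v$. Hence $G-v$ is connected, and by minimality two cops have a winning strategy there. They follow it in $G$, pretending that the robber is on $u$ whenever it is on $v$. This ends either in a capture, or with the robber on $v$ and a cop on $u$. In the latter case, that cop guards every neighbour of $v$ while the other walks to $v$. So two cops win on $G$, a contradiction.
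\end{proof}

\begin{lemma}\label{reach}
If $a,b$ trap $r$, then $M(r)$ has no edge $yz$ with $a\in N[y]$ and $b\in N[z]$.
\end{lemma}

\begin{proof}
Given such an edge, we show that two cops win. Each neighbour of $r$ is adjacent to $y$ or $z$, so $G-r$ is connected. By minimality the cops have a winning strategy on $G-r$, which they follow until the robber is caught or stands on $r$. In the latter case it is their turn, and they win at once unless both are in $M(r)$.

By Lemma \ref{isolated}, each cop is now on an end of some edge of $M(r)$. Applying Lemma \ref{basic}(c) to these two edges, the cops can move onto the two ends of one edge $e$ of $M(r)$. By the same fact, some edge $f$ of $M(r)$ meets both $e$ and $yz$. Cops on the ends of an edge can pass in one turn to the ends of any edge meeting it, so they move to $f$ and then to $yz$. During these moves, Lemma \ref{basic}(b) shows that the robber is caught if it leaves $r$. Finally the cops move from $y,z$ to $a,b$, and the robber has no escape.
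\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first note that
\begin{equation}\label{mixed}
\text{no vertex $r$ is trapped by vertices $a\in N(r)$ and $b\in M(r)$.}
\end{equation}
Indeed, $b$ would lie on an edge of $M(r)$ by Lemma \ref{isolated}. By Lemma \ref{basic}(b), we can write this edge as $yz$ with $y$ adjacent to $a$. Since $b\in N[z]$, this contradicts Lemma \ref{reach}.

Two cops win on any path or cycle, so $G$ has a vertex of degree at least 3, and hence a triangle or a claw. By Proposition \ref{trap}, some vertices $a,b$ trap a vertex $r$. At least one of $a,b$ is adjacent to $r$, so both are, by \eqref{mixed}.

Let $A=N(a)\cap M(r)$. If $A$ contained an edge $yz$, then $a$ would be adjacent to both of its ends and $b$ to at least one, contrary to Lemma \ref{reach}. Hence $M(r)$ is the union of the stable sets $A$ and $I(ar)$. By Lemma \ref{isolated}, $A$ is non-empty and each of its vertices has a neighbour in $I(ar)$. Lemma \ref{basic}(d) gives $z\in I(ar)$ adjacent to all of $A$, and so
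\[
N[a]\subseteq N[r]\cup A\subseteq N[r]\cup N[z].
\]
Thus $a$ is trapped by $r\in N(a)$ and $z\in M(a)$, contradicting \eqref{mixed}.
\end{proof}

The bound is attained by $C_4$ and $C_5$.

\section{Further directions}

We close with two questions suggested by the proof.
\begin{enumerate}
\item Can a descent like that of Proposition \ref{trap} replace the use of strongly regular graphs in \cite{CNST}? In a $P_5$-free graph the sets $I(ab)$ need not be stable, so our argument does not apply as it stands.
\item How many turns do two cops need, in the worst case, on a connected $2K_2$-free graph with $n$ vertices?
\end{enumerate}

\end{document}
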